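\documentclass[aps,prl,reprint,longbibliography]{revtex4-1}
\usepackage{times}
\usepackage{amsmath}
\begin{document}

\title{Odd Rings Enforce the Symmetry Plane of a Two-Dimensional Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two disordered sheets of a vitreous silica bilayer appear to be mirror
images, which has been attributed to entropy. We prove that, under explicit
geometrical conditions, the symmetry is compulsory and is imposed by the
odd-membered rings. For congruent upper and lower tetrahedra we show that
(a) given one odd ring, a flat central layer or eclipsed Si atoms imply an
exact symmetry plane, and (b) if the frustration from odd rings outweighs a
local chirality, then flatness and symmetry both follow from geometry alone,
exactly in periodic and in infinite aperiodic sheets and asymptotically in
the interior of finite ones. Further, (c) exact symmetry survives in strained
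networks up to a buckling threshold. The tetrahedra may tilt, and no
expansion is made in the asymmetry. All three conclusions fail for the
hexagonal crystal, so the symmetry is a product of the disorder.
\end{abstract}

\maketitle

A Continuous Random Network (CRN) in the sense of
Zachariasen~\cite{zachariasen} has well-defined local units and no global
symmetry. Bilayers of vitreous silica, whose rings can be imaged
directly~\cite{lichtenstein,huang}, seem to be an exception. They consist of
two disordered sheets of corner-sharing SiO$_4$ tetrahedra, joined through a
central layer of O atoms, and one sheet appears to be the reflection of the
other.

Wilson \textit{et al.}~\cite{wilson} found this symmetry to machine precision
in relaxed periodic models. They noted that constraint counting gives half a
floppy mode per pair of tetrahedra if a mirror is imposed, and none otherwise.
Sadjadi \textit{et al.}~\cite{sadjadi} refined a large experimental sample and
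found that the plane persists while the tetrahedra tilt, with an interlayer
Si-O-Si angle of $175\pm2^\circ$. They explained the plane by the entropy of
the floppy modes, and took as confirmation that the lower layer casts no
shadow in the images. Later two-dimensional models build the symmetry
in~\cite{roy,dirindin}. Related work on rigidity treats generic planar
networks of triangles~\cite{theran} and the linear modes of mirror-symmetric
crystalline bilayers~\cite{charara}. None of this excludes asymmetric states
of the glass.

A simple example shows that something is missing. Take the hexagonal bilayer
with upright regular tetrahedra, and shrink the honeycomb of central O atoms
by a factor $\cos\alpha$. In the upper sheet, turn the tetrahedra of the two
sublattices about their vertical axes by $\alpha$ and $-\alpha$. The corners
meet again, forming the familiar twisted kagome lattice~\cite{sun}. In the
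lower sheet use $-\alpha$ and $\alpha$. The result is unstrained, has a flat
central layer, and has every Si atom exactly above its partner. It obeys the
same constraint count as the glass. Yet there is no symmetry plane between its
sheets.

In this Letter we show that odd rings remove such states, including those in
which the twist varies in space and the film is corrugated. The idea is that
twisting one sheet against the other makes the rings of the central layer
saddle-shaped, unless the twist alternates from site to site. Odd rings forbid
alternation, and an extended film cannot be saddle-shaped on average. We treat
situations of increasing complexity, ending with strained networks.

The bilayer is described by a three-coordinated net. Site $i$ carries two
\textit{partner} tetrahedra, which share a central O atom at horizontal
position $x_i$ and height $z_i$. Bond $e=ij$ carries an upper and a lower O
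atom, at $(m_e\pm d_e,\ \zeta_e\pm H_e)$. Any configuration is thus a sum
$M+D$. The \textit{symmetrized structure} $M$ has atoms at $(x_i,0)$ and
$(m_e,\pm H_e)$, and the odd part $D$ displaces them by $(0,z_i)$ and
$(\pm d_e,\zeta_e)$. Lengths are in units of a typical O-O distance. We write
$J$ for rotation by $90^\circ$, $a\times b=Ja\cdot b$ for planar vectors, and
$\|\cdot\|$ for the root of the sum of squares over sites or bonds.

Let $y_e=(x_i+x_j)/2$, write $y_e-x_i=b_en_{ie}$ with $n_{ie}$ a unit vector,
and put $\rho_{ie}=(m_e-x_i)/H_e$. When the three midpoints around $i$ are not
collinear, there are a unique vector $o_i$ and number $\kappa_i$ with
\begin{equation}
b_e\,n_{ie}\times(\rho_{ie}-o_i)=\kappa_i
\label{kappa}
\end{equation}
for all three bonds. We define the \textit{arms}
$\ell_{ie}=n_{ie}\cdot(\rho_{ie}-o_i)$. The \textit{chirality} $\kappa_i$
measures the net rotation of the O triangle of $M$ relative to the three
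bonds. It vanishes if the O atoms project onto the bonds, or if they are
displaced symmetrically about one of them.

We assume throughout that the segments $x_ix_j$ divide the sample into
strictly convex rings, with angles bounded away from $0$ and $\pi$. We also
assume that $b_e$, $H_e$, $\ell_{ie}$ and the volumes of the tetrahedra of $M$
have positive lower bounds, and that the edges of the actual tetrahedra are
bounded above. Ring sizes are then bounded. Constants $C$, and those implied
by $O(\cdot)$, depend only on these bounds and on the bounds named in each
statement. They never depend on the size of the sample. The tetrahedra need
not be regular or upright, and $D$ need not be small.

We begin with one site, using the averaging device of rigidity
theory~\cite{connelly}. If an edge $\beta$ of the upper tetrahedron is the
vector $M_\beta+D_\beta$, its partner has length $|M_\beta-D_\beta|$. The
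squared lengths differ by exactly $4M_\beta\cdot D_\beta$. The \textit{misfit}
$\epsilon_i\ge0$, defined by
\begin{equation}
\epsilon_i^2=\sum_{\beta\in i}(M_\beta\cdot D_\beta)^2 ,
\end{equation}
therefore vanishes precisely when the partners are congruent. On the four
corners of the upper tetrahedron of $M$, the field $D$ agrees with a unique
affine map. The six numbers $M_\beta\cdot D_\beta$ determine the symmetric
part of its matrix, which is thus $O(\epsilon_i)$. The antisymmetric part can
be written $(r,h)\mapsto(T_iJr-h\gamma_i,\ \gamma_i\cdot r)$. Hence
\begin{align}
d_e&=T_iJ(m_e-x_i)-H_e\gamma_i+O(\epsilon_i),\nonumber\\
\zeta_e&=z_i+\gamma_i\cdot(m_e-x_i)+O(\epsilon_i).
\label{site}
\end{align}
For congruent partners these equations are exact at any amplitude. We call
$T_i$ the \textit{twist}; in the crystal above it is $\pm\tan\alpha$. Since
all edges are bounded, so are $T_i$, $\gamma_i$ and $\epsilon_i$.

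The plane that perpendicularly bisects the two O atoms of bond $e$ has height
$\Pi_e(x)=\zeta_e+g_e\cdot(x-m_e)$, with slope $g_e=-d_e/H_e$. By
Eq.~(\ref{site}),
\begin{equation}
\Pi_e(x_i)=z_i+O(\epsilon_i),\quad
g_e=\gamma_i-T_iJ\rho_{ie}+O(\epsilon_i).
\label{plane}
\end{equation}
If $T_i=\epsilon_i=0$, the three planes at $i$ coincide and contain its
central O atom. Each plane is shared with a neighbor. So \textit{a connected
set of sites with no twist and no misfit has an exact symmetry plane}, and our
task is to control $T$.

To compare neighbors, lift each midpoint $y_e$ to the height
$Z_e=\Pi_e(y_e)$. By Eq.~(\ref{plane}),
\begin{equation}
Z_e=\tfrac12(z_i+z_j)+O(\epsilon_i+\epsilon_j).
\label{mid}
\end{equation}
Equations (\ref{kappa}) and (\ref{plane}) also give
\begin{equation*}
Z_e=z_i+T_i\kappa_i+(\gamma_i-T_iJo_i)\cdot(y_e-x_i)+O(\epsilon_i).
\end{equation*}
The triangle through the three lifted midpoints at $i$ therefore has slope
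$\sigma_i=\gamma_i-T_iJo_i+O(\epsilon_i)$, and so
$g_e=\sigma_i-T_iJ(\rho_{ie}-o_i)+O(\epsilon_i)$. Equating the expressions for
$g_e$ at the two ends of a bond yields
\begin{equation}
\Delta_e\equiv\sigma_j-\sigma_i
=Y_e[T]\,n_{ie}-X_e[T]\,Jn_{ie}+O(\epsilon_i+\epsilon_j),
\label{bond}
\end{equation}
where, for any field $t$ on the sites,
\begin{equation}
X_e[t]=\ell_{ie}t_i+\ell_{je}t_j,\quad
Y_e[t]=\frac{\kappa_it_i+\kappa_jt_j}{b_e}.
\end{equation}
Thus $X_e$ is the torsion of the central layer about the bond, and $Y_e$ is
its fold across the bond.

Odd rings enter through the plus sign in $X_e$. Let $\Gamma$ be a closed walk
of odd length through $i$, for example one that goes to an odd ring, circles
it and returns. Solving successively for the next $t$ along $\Gamma$ gives
$t_i=-Pt_i$ plus a linear combination of the $X_e$. Here $P$ is a product of
ratios of arms, and so is positive. It follows that
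\begin{equation}
|t_i|\le C^{|\Gamma|}\sum_{e\in\Gamma}|X_e[t]| .
\label{walk}
\end{equation}
We call the net \textit{glassy} if every site is within a fixed distance of an
odd ring. Each bond then occurs in a bounded number of these walks, and
\begin{equation}
\|t\|\le C\|X[t]\| .
\label{gap}
\end{equation}
This is a weighted form of the known gap of the signless Laplacian on graphs
that are far from bipartite~\cite{desai}. It gives our first result, in which
the chirality need not be small.

\textit{(a) Let partners be congruent, and let a connected set of interior
sites contain an odd ring. This set has an exact symmetry plane if its central
O atoms, with those of its neighbors, are coplanar. It also has one if each Si
atom lies directly above its partner.}

In the second assertion Si is at the center of its tetrahedron. We also
require a positive lower bound on
$\ell'_{ie}=n_{ie}\cdot(\rho_{ie}-\bar\rho_i)$, where $\bar\rho_i$ is the mean
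of the $\rho_{ie}$ with weights $H_e$. For upright regular tetrahedra,
$\ell'_{ie}>0$ says only that each O atom lies less than $90^\circ$ from the
direction of its bond.

To prove (a), suppose first that the central atoms are coplanar. By
Eq.~(\ref{mid}) all the $\sigma_i$ are equal. Then $X[T]=0$ by
Eq.~(\ref{bond}), and $T=0$ by Eq.~(\ref{walk}). Next let
$w_i=\frac12\sum_{e\ni i}d_e$ be the horizontal offset, or shadow, between
partner Si atoms. Since $\sum_{e\ni i}H_eg_e=-2w_i$, Eq.~(\ref{plane}) gives
\begin{equation*}
g_e=-T_iJ(\rho_{ie}-\bar\rho_i)+O(|w_i|+\epsilon_i).
\end{equation*}
Comparing the components along $Jn_{ie}$ at the two ends shows that
$\ell'_{ie}T_i+\ell'_{je}T_j$ is bounded by these errors. Equation
(\ref{walk}), with $\ell'$ in place of $\ell$, becomes
\begin{equation}
|T_i|\le C^{|\Gamma|}\sum_{j\in\Gamma}(|w_j|+\epsilon_j).
\end{equation}
This completes the proof, and shows that small shadows and misfits allow only
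a small twist. The inference from the images made in Ref.~\cite{sadjadi} is
thus valid for the glass, although it is false for the crystal.

We now drop the assumptions of flatness and of no shadow, and derive the
symmetry from a condition on $M$ alone. Each midpoint $y_e$ is the vertex of
four angles $\angle\,x_iy_ey_{e'}$, where $i$ is an end of $e$ and $e'$ is
another bond at $i$. Let $c_e$ be the largest of their cotangents; for regular
hexagons $c_e=\sqrt3$. The condition is that, for some $\lambda>0$,
\begin{equation}
Q[t]\equiv\sum_e\left(\frac{X_e[t]^2}{c_e}-c_eY_e[t]^2\right)
\ge\lambda\|t\|^2 .
\label{criterion}
\end{equation}
Here $t$ ranges over the \textit{interior fields}, meaning those that have
finite support and vanish within three rings of any edge or void. For a sample
with horizontal periods we use all periodic fields, and sum over one cell.

A simpler condition implies Eq.~(\ref{criterion}). Define the frustration
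$\Lambda$ and the chirality angle $\psi$ by
\begin{equation*}
\Lambda=\inf_t\frac{\|X[t]\|^2}{\sum_i\sum_{e\ni i}\ell_{ie}^2t_i^2},\qquad
\tan\psi=\sup_{i,e}\frac{|\kappa_i|}{b_e\ell_{ie}},
\end{equation*}
and let $c=\sup c_e$. As
$Y_e^2\le2\tan^2\psi\,(\ell_{ie}^2t_i^2+\ell_{je}^2t_j^2)$, it is enough that
\begin{equation}
\Lambda>2c^2\tan^2\psi .
\label{simple}
\end{equation}
By Eq.~(\ref{gap}), $\Lambda$ is positive for every glassy net, uniformly in
its size. For the hexagonal crystal it is zero. Our main result is the
following.

\textit{(b) If Eq.~(\ref{criterion}) holds, then for every interior field
$\phi\ge0$,}
\begin{equation}
\|\phi T\|\le C\left(\|\phi\epsilon\|+\|\nabla\phi\|\right),
\label{main}
\end{equation}
\textit{where $\|\nabla\phi\|^2=\sum_{ij}(\phi_i-\phi_j)^2$, summed over
bonds. In particular, if partners are congruent and the bilayer is periodic or
covers the whole plane, then its central O atoms lie in one plane and this is
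an exact symmetry plane.}

The proof balances the Gaussian curvature of the central layer. Joining
neighboring midpoints cuts the sample into a triangle for each site and a
strictly convex \textit{hole} for each ring. To each corner of a hole assign
the slope $G$ of the plane through that lifted corner and the two adjacent
ones. The curvature of hole $f$ is the signed area traced by these slopes,
$\Omega_f=\frac12\sum_pG_p\times G_{p+1}$, with the corners $y_p$ in
counterclockwise order. The curvature $\Omega_e$ at a midpoint is the signed
area traced by the four slopes around it.

First, every hole is flat or a saddle:
\begin{equation}
\Omega_f\le0 .
\label{saddle}
\end{equation}
We use Banchoff's relation between sign changes and winding
numbers~\cite{banchoff,gunther}, in a form that can be checked directly. Put
$\tau_p=y_{p+1}-y_p$, so that
$G_p\cdot\tau_p=G_{p+1}\cdot\tau_p=Z_{p+1}-Z_p$. For almost every vector $v$
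the numbers $(G_p-v)\cdot\tau_p$ are nonzero. They sum to zero, and so change
sign at least twice around the hole. Now carry a pair $(G,\tau)$ around the
hole by alternating two moves. In one, $G$ runs straight from $G_p$ to
$G_{p+1}$ with $\tau=\tau_p$, which leaves $(G-v)\cdot\tau$ unchanged. In the
other, $\tau$ turns left from $\tau_p$ to $\tau_{p+1}$ with $G=G_{p+1}$. The
angle from $G-v$ to $\tau$ therefore crosses odd multiples of $\pi/2$ only
upwards, and does so at least twice. Its total increase is $2\pi(1-\nu)$,
where $\nu$ is the winding number of the $G$ polygon about $v$. Hence
$\nu\le0$. The signed area is the integral of $\nu$ over $v$, which proves
Eq.~(\ref{saddle}).

Second, torsion gives negative curvature at the midpoints. Choose axes with
$n_{ie}=(1,0)$ and write $\Delta_e=(\Delta_1,\Delta_2)$. The slopes around
$y_e$ are $\sigma_j,G_L,\sigma_i,G_R$ in counterclockwise order, where $L$ and
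$R$ label the holes to the left and right. Thus
$2\Omega_e=\Delta_e\times(G_L-G_R)$. The left hole meets triangles $j$ and $i$
along directions $(A,1)$ and $(-B,1)$. Here $A,B\le c_e$, and $A+B>0$ by
convexity. Matching slopes along these two sides gives
\begin{equation*}
G_L-\sigma_i=\frac{A\Delta_1+\Delta_2}{A+B}\,(1,B).
\end{equation*}
The contribution $-\Delta_e\times(G_L-\sigma_i)$ to $-2\Omega_e$ is then
\begin{equation*}
F=\frac{(\Delta_2+A\Delta_1)(\Delta_2-B\Delta_1)}{A+B}.
\end{equation*}
We have $\partial F/\partial A=-(\Delta_2-B\Delta_1)^2/(A+B)^2\le0$, and
likewise $\partial F/\partial B\le0$. So $F$ is at least its value at
$A=B=c_e$. The right hole contributes the same expression with its own
cotangents and with $\Delta_2\to-\Delta_2$. Adding the two,
\begin{equation}
-2\Omega_e\ge\Delta_2^2/c_e-c_e\Delta_1^2 .
\label{hinge}
\end{equation}

Third, the curvatures cancel in total. Consider a side running from $y_e$ to
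$y_{e'}$, with hole $f$ on its left and triangle $i$ on its right. Let $G,G'$
be the corner slopes of $f$ at its ends. The vectors $\sigma_i,G,G'$ have the
same component along the side, so they lie on a line, and
\begin{equation}
\sigma_i\times G+G\times G'+G'\times\sigma_i=0 .
\label{cancel}
\end{equation}
These three terms belong to $2\Omega_e$, $2\Omega_f$ and $2\Omega_{e'}$
respectively, and every term of every curvature arises once in this way. In a
periodic sample, therefore, $\sum\Omega_e+\sum\Omega_f=0$. For congruent
partners, Eqs.~(\ref{bond}), (\ref{saddle}) and (\ref{hinge}) now give
\begin{equation}
Q[T]\le-2\sum_e\Omega_e=2\sum_f\Omega_f\le0 ,
\end{equation}
and Eq.~(\ref{criterion}) forces $T=0$.

For the general case, put $\eta=\|\phi\epsilon\|+\|\nabla\phi\|$. Let $\phi_e$
and $\phi_f$ be the value of $\phi$ at any one site of the bond or ring. Let
$\delta_i$ be the range of $\phi$ over the three rings at $i$, so that
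$\|\delta\|\le C\|\nabla\phi\|$. Write
$\sum\phi_e^2\Omega_e+\sum\phi_f^2\Omega_f$ as a sum over sides, and use
Eq.~(\ref{cancel}) to subtract $\phi_i^2$ from the three weights on each side.
The remaining weights are at most $2\phi_i\delta_i+\delta_i^2$ in magnitude.
Each cross product is $O(|\Delta_e|+|\Delta_{e'}|)$, because the slopes are
bounded, $G-\sigma_i=O(|\Delta_e|)$ and $G'-\sigma_i=O(|\Delta_{e'}|)$.
Equations (\ref{bond}) and (\ref{saddle}) and the Cauchy-Schwarz inequality
then give
\begin{equation*}
-2\sum_e\phi_e^2\Omega_e\le C\eta\,(\|\phi T\|+\eta).
\end{equation*}
On the other hand, $\phi_e\Delta_e$ has components
$(Y_e[\phi T],-X_e[\phi T])$, with an error
$O(\phi_i\epsilon_i+\phi_j\epsilon_j+|\phi_i-\phi_j|)$. By Eq.~(\ref{hinge}),
the left side is at least $Q[\phi T]-C\eta(\|\phi T\|+\eta)$. Hence
$\lambda\|\phi T\|^2\le C\eta(\|\phi T\|+\eta)$, which implies
Eq.~(\ref{main}).

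It remains to choose $\phi$. We use the logarithmic cutoff familiar from
proofs of Bernstein's theorem on minimal surfaces~\cite{colding}. Take a disk
of radius $R$ that stays three rings clear of edges and voids, and let
$1\le r\le R/2$. Put $\phi=1$ inside radius $r$, $\phi=0$ outside radius $R$,
and $\phi=\ln(R/|x|)/\ln(R/r)$ in between. The density of sites is bounded, so
$\|\nabla\phi\|^2\le C/\ln(R/r)$. For congruent partners,
\begin{equation}
\sum_{|x_i|<r}T_i^2\le\frac{C}{\ln(R/r)} .
\label{interior}
\end{equation}
Letting $R\to\infty$ gives $T=0$ in an infinite sheet and completes the proof
of (b). In a finite sample, the choice $r=R/2$ shows that the root-mean-square
twist in the inner disk is $O(1/R)$, whatever is done at the edges. For this,
Eq.~(\ref{criterion}) is needed only for fields supported in the disk.

Real tetrahedra are strained, and partners might be strained differently. We
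therefore consider a periodic sample, with cell diameter $R$, and the energy
\begin{equation}
U=\frac K2\sum(L-L^0)^2+\frac k2\sum_iz_i^2+U' .
\end{equation}
The first sum is over all O-O edges, with lengths $L$. The rest lengths $L^0$
have a positive lower bound and are equal for partner edges. The second term
is an optional tether, with $k\ge0$. The term $U'$ is any further smooth
interaction that is unchanged by $D\to-D$. Let $u_1\ge0$ bound the compressive
strains $L^0/L-1$. Let $u_2\ge0$ be such that
\begin{equation*}
\partial_s^2U'(M+sD)\ge-2Ku_2\sum_\beta|D_\beta|^2,\qquad 0\le s\le1,
\end{equation*}
and put $u=u_1+u_2$. A harmonic restraint to symmetric reference coordinates,
as used in Ref.~\cite{sadjadi}, has $u_2=0$.

\textit{(c) A stationary point of $U$ has an exact symmetry plane if it
satisfies Eq.~(\ref{criterion}) and}
\begin{equation}
Cu<\max\left\{R^{-2},\ \min\left(1,\sqrt{k/K}\right)\right\}.
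\label{euler}
\end{equation}
\textit{On a glassy net the same is true without Eq.~(\ref{criterion}),
provided that $Cu<\min(1,k/K)$.}

To see this, differentiate $U(M+sD)$ at $s=1$. Two partner edges, with lengths
$L_\pm$ and strains $u_\pm=1-L^0/L_\pm$, contribute $K$ times
\begin{equation*}
\frac{4L^0(M_\beta\cdot D_\beta)^2}{L_+L_-(L_++L_-)}
+(u_++u_-)|D_\beta|^2 .
\end{equation*}
Since $U'$ is even in $s$, it contributes at least $-2Ku_2\sum|D_\beta|^2$.
The total derivative vanishes, so Eq.~(\ref{site}) gives
\begin{equation}
\|\epsilon\|^2+\frac kK\|z\|^2
\le Cu\left(\|T\|^2+\|\gamma\|^2+\|\epsilon\|^2\right).
\label{virial}
\end{equation}
On a glassy net, Eq.~(\ref{mid}) gives
$\|\sigma\|\le C(\|z\|+\|\epsilon\|)$. By Eqs.~(\ref{bond}) and (\ref{gap})
the same bound holds for $T$, and hence for $\gamma$. If $Cu<\min(1,k/K)$,
Eq.~(\ref{virial}) then forces $\epsilon=z=T=0$.

If instead Eq.~(\ref{criterion}) holds, Eq.~(\ref{main}) with $\phi=1$ gives
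$\|T\|\le C\|\epsilon\|$. By Eq.~(\ref{plane}), both $\gamma_j-\gamma_i$ and
$z_j-z_i-\gamma_i\cdot(x_j-x_i)$ are
$O(|T_i|+|T_j|+\epsilon_i+\epsilon_j)$ on each bond. Triangulate the rings by
diagonals and interpolate $z$ and $\gamma$ linearly. The triangles are
uniformly nondegenerate, so sums and integrals of squares are comparable, and
$\|\nabla\gamma\|+\|\nabla z-\gamma\|\le C\|\epsilon\|$. With $\bar z$ the
mean height, integration by parts gives
\begin{equation*}
\int|\gamma|^2=\int\gamma\cdot(\gamma-\nabla z)
-\int(z-\bar z)\,\nabla\cdot\gamma ,
\end{equation*}
and so $\|\gamma\|^2\le C\|\epsilon\|(\|\epsilon\|+\|z-\bar z\|)$. For $k>0$,
the right side of Eq.~(\ref{virial}) is then at most $Cu(1+\sqrt{K/k})$ times
the left side. For any $k$, the Poincar\'e inequality
$\|z-\bar z\|\le CR\|\nabla z\|$ gives $\|\gamma\|\le CR\|\epsilon\|$, so the
right side is also at most $CuR^2\|\epsilon\|^2$. Thus Eq.~(\ref{euler})
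forces $\epsilon=T=0$, which proves (c). The two thresholds scale as the
buckling loads of a free plate and of a plate on an elastic foundation. Below
them, the strain in each tetrahedron is copied exactly by its partner.

We give two cases in which Eq.~(\ref{criterion}) can be verified by hand. The
first is the construction used to start the refinement in
Ref.~\cite{sadjadi}, where each O atom is placed over the midpoint of its
bond. Then $o_i=0$ and $\kappa_i=0$, whatever the heights $H_e$. So
Eq.~(\ref{simple}) holds for \textit{every} glassy net with convex rings,
however the rings are arranged. The coefficients of $Q$ depend locally and
continuously on $M$. The condition therefore survives when every atom of $M$
is moved by up to a fixed distance, independent of the size of the sample.

To indicate the chirality that can be tolerated, suppose that the arms are
equal and that every site lies on a five- or seven-membered ring. Around an
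odd ring of $n$ sites,
\begin{equation}
\sum(t_i+t_j)^2\ge2\left(1-\cos\frac\pi n\right)\sum t_i^2 .
\label{cycle}
\end{equation}
Each bond lies on two rings, so $\Lambda\ge[1-\cos(\pi/7)]/3>0.033$. For equal
bond lengths and ring angles up to $140^\circ$ we have $c\le\tan70^\circ$, and
Eq.~(\ref{simple}) holds for $\psi\le2.6^\circ$. This is a worst-case figure.
It limits only the net rotation at a site, and individual O atoms may lie much
further from their bonds.

The second case shows that the condition can be met by exactly regular
tetrahedra. Cut off the four-valent vertices of the Cairo pentagonal tiling to
obtain a net of four- and seven-membered rings. Use upright tetrahedra, with
square and equilateral heptagonal gaps between their outer faces. The sides of
the heptagon have directions $0$, $\pm(60^\circ+\xi)$, $\pm(90^\circ+\xi)$ and
$\pm150^\circ$. It closes when
$1+2\cos(60^\circ+\xi)+2\cos(90^\circ+\xi)=\sqrt3$, that is, for
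$\xi\approx4.08^\circ$. The two gap angles at every O atom add to $240^\circ$,
so the pieces tile the plane.

Scale the $\rho_{ie}$ to unit vectors, at $0^\circ$ and $\pm120^\circ$. At a
site on a square the bonds point along $\xi/2$ and $\pm135^\circ$, up to
reflection. Equation (\ref{kappa}) gives arms $0.634$, $1.234$ and $1.215$,
with $|\kappa_i|/b_e<0.01$. At the other sites the bonds point along $0^\circ$
and $\pm(120^\circ+\xi/2)$, the arms are $0.958$, $1.022$ and $1.022$, and
$\kappa_i=0$. Also $c<2.6$, so $c^2\|Y\|^2\le0.005\|t\|^2$. Each heptagon has
a mirror line, so the ratios of arms multiply to one around it. We can then
write $X_e=a_e(q_it_i+q_jt_j)$ on the heptagon, and the listed arms allow
$a_e\ge0.92$ and $0<q_i\le1.04$, with $q_i\ge0.63$ on the squares and
$q_i\ge1$ elsewhere. Equation (\ref{cycle}) bounds the sum of $X_e^2$ around
the heptagon below by $0.198\,(0.92\times0.63)^2\sum t_i^2$. Every site lies
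on at least two heptagons and every bond on at most two, so
$\|X\|^2\ge0.066\|t\|^2$. Equation (\ref{criterion}) holds with a margin of
more than ten, although some O atoms lie $15^\circ$ off their bonds. It holds
equally in every supercell and for all nearby tilted structures.

In this Letter we have replaced the entropy argument for the symmetry plane by
a proof that, under the stated conditions, asymmetric states do not exist. The
proof covers finite amplitudes, aperiodic networks, edges and voids, and
strain. It identifies the odd rings as the cause, which constraint counting
cannot detect. The tilts that reduce the interlayer angle below $180^\circ$
belong to $M$ and remain allowed, but the two sheets must tilt together.

Some questions remain. We have not evaluated Eq.~(\ref{criterion}) for refined
experimental coordinates; this requires the lowest eigenvalue of one
nearest-neighbor matrix. Nor do we know whether a free-standing glass with
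strongly rotated tetrahedra, for which the condition fails, must be symmetric.
By (a), an asymmetric state with congruent partners would have to be
corrugated. Large crystallites reduce $\Lambda$, and smaller bridging angles
leave more room for chirality, so partly crystalline GeO$_2$ bilayers would be
a natural place to look for one.

\end{document}
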